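# NORMALIZED MATCHING AND SYMMETRIC CHAINS IN THE SUBGROUP LATTICE OF $(\mathbf Z/N\mathbf Z)^n$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the lattice of subgroups of $(\mathbf Z/p^k\mathbf Z)^n$ has the normalized matching property for every prime $p$ and all $n,k$. This was known for $p$ sufficiently large in terms of $n$ and $k$. No other finite abelian $p$-group has this property. It follows that the subgroup lattice of $(\mathbf Z/N\mathbf Z)^n$ satisfies the LYM inequality, is strongly Sperner, and splits into symmetric chains. The proof treats the terms of Kirillov's formula for modified Hall–Littlewood polynomials as a weight on Young's lattice.

**Contents**

§0. Introduction
§1. Submodules and Hall–Littlewood polynomials
§2. Normalized matching and the likelihood ratio order
§3. Main results
§4. Proofs of Theorems 3.1, 3.2 and 3.4
§5. Other interpretations of the weight, and problems
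References

## §0. Introduction.

This paper applies the fermionic formula for modified Hall–Littlewood polynomials ([Ki], see also [HKKOTY]) to a problem of Sperner theory.

The subgroup lattice of $(\mathbf Z/p^k\mathbf Z)^n$ is the $p$-analogue of a product of $n$ chains of length $k$. Products of chains have the normalized matching property, and so do subspace lattices (the case $k=1$); see [En]. The usual proofs need a product decomposition or regularity between consecutive levels, and the subgroup lattice in general has neither.

L. Butler [Bu1] proved that its rank numbers are unimodal. The Sperner property was proved for $k=2$ by R. Stanley [St], and for all $k$ by J. Wang [W]. J. Wang and Y. Wang [WW] obtained the normalized matching property, and hence the strong Sperner property and a symmetric chain decomposition, when $p$ exceeds a bound depending on $n$ and $k$. To our knowledge it has remained open whether these three properties hold for every prime. We show that they do.

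Our results are the following.

• Normalized matching for all primes (Theorem 3.2). Let $W_s$ be the number of subgroups of order $p^s$ in $(\mathbf Z/p^k\mathbf Z)^n$. Let $\mathcal A$ be a family of such subgroups, $s<nk$, and let $\nabla\mathcal A$ consist of the subgroups of order $p^{s+1}$ containing a member of $\mathcal A$. Then
$$\frac{|\nabla\mathcal A|}{W_{s+1}}\ge\frac{|\mathcal A|}{W_s}.\tag{0.1}$$

• Symmetric chains (Corollary 3.3). For all $N$ and $n$, the subgroup lattice of $(\mathbf Z/N\mathbf Z)^n$ is a disjoint union of symmetric chains. The case $n=1$ is the theorem of de Bruijn, Tengbergen and Kruyswijk on the divisors of $N$, [BTK].

• A converse (Theorem 3.4). In every other finite abelian $p$-group, (0.1) fails for some $\mathcal A$.

• A monotonicity theorem on Young's lattice (Theorem 3.1). It holds on every interval and for every real value $q>0$ of the parameter. It also applies to Cohen–Lenstra groups and vector parking functions (Section 5).

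The idea taken from [Ki] is that the Pieri rule writes subgroup counts as sums of products in which only adjacent columns of a diagram interact. We use the individual products. Their adjacent-column structure turns log-concavity on smaller intervals into monotonicity of each column length. A conditioning argument due to T. Feder and M. Mihail [FM] (see also [KN]) extends this to all increasing events. The one-box Pieri rule then turns monotonicity back into log-concavity, which closes the induction. For independent variables, the passage from log-concavity to monotonicity is a theorem of B. Efron [Ef].

Section 1 introduces the weight and its two local properties. Section 2 collects facts on ranked posets and total positivity. The results are stated in Section 3 and proved in Section 4. Section 5 gives further consequences and some problems.

## §1. Submodules and Hall–Littlewood polynomials.

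**1.1.** Definitions.

For real $q>0$ put $[m]=1+q+\cdots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]$, and write ${m\brack r}_q$ for the Gaussian coefficient. The conjugate of a partition $\nu$ is $\nu'$.

Let $\mathfrak o$ be a discrete valuation ring with uniformizer $\pi$ and finite residue field. Whenever $\mathfrak o$-modules are discussed, $q$ is the size of this field. A module isomorphic to $\bigoplus_i\mathfrak o/\pi^{\lambda_i}$ has *type* $\lambda$. We denote by $\mathcal L(M)$ the lattice of submodules of a finite module $M$, ranked by length. Abelian $p$-groups are the case $\mathfrak o=\mathbf Z_p$.

**1.2.** The Pieri rule and the number of submodules.

By [Ki], Lemma 4.1, the coefficient of the Hall–Littlewood polynomial $P_\lambda$ in $h_{|\lambda|-|\nu|}P_\nu$ is
$$g^\lambda_\nu(t)=\prod_{j\ge1}t^{\binom{\lambda'_j-\nu'_j}{2}}{\lambda'_j-\nu'_{j+1}\brack\lambda'_j-\nu'_j}_t .$$
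Two applications of this rule give the fermionic formula for a composition with two parts, namely $\sum_{|\nu|=s}g^\nu_\emptyset\,g^\lambda_\nu$. At $t=q^{-1}$, after multiplication by $q^{\sum_j\binom{\lambda'_j}{2}}$, its term indexed by $\nu$ becomes
$$\alpha_\lambda(\nu;q)=\prod_{j\ge1}q^{\nu'_{j+1}(\lambda'_j-\nu'_j)}{\lambda'_j-\nu'_{j+1}\brack\nu'_j-\nu'_{j+1}}_q.\tag{1.1}$$
This is the number of submodules of type $\nu$ in a module of type $\lambda$, a classical result of Birkhoff, Delsarte, Dyubyuk and Yeh. See [Bu2], [Ki, Subsection 1.6] and [M, Chapter II].

**1.3.** The rectangular case.

Fix $n,k\ge1$ and take $\lambda=(k^n)$. We record $\nu$ by its column lengths $x=\nu'$, which range over
$$\mathcal Y=\{x\in\mathbf Z^k: n\ge x_1\ge\cdots\ge x_k\ge0\}.$$
We put $x_0=n$, $x_{k+1}=0$ and $|x|=x_1+\cdots+x_k$. The order on $\mathcal Y$ is coordinatewise, and its covering relations have the form $x<x+e_j$, where $e_j$ is a unit vector.

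Let $w(x)=\alpha_{(k^n)}(x';q)>0$. The factorials in (1.1) telescope, giving
$$w(x)=[n]!\prod_{j=0}^kK(x_j,x_{j+1}),\tag{1.2}$$
where, for $0\le c,c'\le n$,
$$K(c,c')=\frac{q^{c'(n-c)}}{[c-c']!}\quad\text{if }c\ge c',\qquad K(c,c')=0\quad\text{if }c<c'.$$
For $1\le j\le k$ we also set
$$\begin{aligned}u_j(x)&=[n-x_j]-[n-x_{j-1}]=q^{n-x_{j-1}}[x_{j-1}-x_j],\\ d_j(x)&=[x_j]-[x_{j+1}]=q^{x_{j+1}}[x_j-x_{j+1}].\end{aligned}\tag{1.3}$$
Up to a power of $q$, the number $d_j$ is the one-box Pieri coefficient at $t=q^{-1}$.

A nonnegative matrix is called $TP_2$ if all its $2\times2$ minors are nonnegative.

**Proposition 1.1.** *i) The matrix $K$ is $TP_2$.*

*ii) If $x$ and $x+e_j$ lie in $\mathcal Y$, then*
$$w(x)\,u_j(x)=w(x+e_j)\,d_j(x+e_j).\tag{1.4}$$

*Proof.* i) A minor is nonnegative if its antidiagonal product vanishes. Otherwise $K$ is positive on the whole rectangle spanned by the minor, so it suffices to treat adjacent rows and columns. With $m=c-c'\ge1$,
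$$\frac{K(c,c')K(c+1,c'+1)}{K(c,c'+1)K(c+1,c')}=\frac{[m+1]}{q[m]}>1.$$

ii) Only two factors of (1.2) change, and
$$\frac{w(x+e_j)}{w(x)}=\frac{q^{n-x_{j-1}}[x_{j-1}-x_j]}{q^{x_{j+1}}[x_j+1-x_{j+1}]}.\qquad∎$$

## §2. Normalized matching and the likelihood ratio order.

**2.1.** Ranked posets.

Let $P$ be a finite ranked poset with levels $P_0,\dots,P_r$. For $\mathcal A\subseteq P_s$, let $\nabla\mathcal A$ be the set of elements of $P_{s+1}$ lying above a member of $\mathcal A$.

**Definition 2.1.** *The poset $P$ has the normalized matching property if $|\nabla\mathcal A|/|P_{s+1}|\ge|\mathcal A|/|P_s|$ for all $s<r$ and all $\mathcal A\subseteq P_s$.*

A *symmetric chain* has one element in each of the levels $s,s+1,\dots,r-s$, for some $s\le r/2$. The poset is *strongly Sperner* if, for every $m$, no union of $m$ antichains is larger than the union of the $m$ largest levels.

We quote three standard results, all of which are also in [En].

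**Theorem 2.2.** *Let $P$ and $Q$ have the normalized matching property.*

*i)* ([Kl]) *Every antichain $\mathcal F\subseteq P$ satisfies the LYM inequality*
$$\sum_s\frac{|\mathcal F\cap P_s|}{|P_s|}\le1,$$
*and $P$ is strongly Sperner.*

*ii)* ([Gr]) *If the rank numbers of $P$ are symmetric and unimodal, then $P$ is a disjoint union of symmetric chains.*

*iii)* ([Ha], [HK]) *If the rank numbers of both $P$ and $Q$ are log-concave, then $P\times Q$ has the normalized matching property and log-concave rank numbers.*

**2.2.** The likelihood ratio order.

In this subsection all polynomials are nonzero and have nonnegative coefficients. We write $f(z)=\sum f[s]z^s$. We call $f$ *log-concave* if its support is an interval of integers and $f[s]^2\ge f[s-1]f[s+1]$ for all $s$.

**Definition 2.3.** *We write $f\preceq g$ if $f[s']g[s]\le f[s]g[s']$ whenever $s<s'$.*

The next facts are standard in total positivity [Ka]. We include proofs because zero coefficients will occur.

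**Lemma 2.4.** *i) The relation $\preceq$ is transitive.*

*ii) Suppose $f_1\preceq f_2\preceq\cdots\preceq f_m$, and let $T$ be a $TP_2$ matrix with $m$ columns and no zero row. Then the polynomials $g_c=\sum_{c'}T(c,c')f_{c'}$ satisfy $g_c\preceq g_{c+1}$.*

*iii) If $h$ is log-concave, then $h\preceq zh$, and $f\preceq g$ implies $fh\preceq gh$.*

*Proof.* i) Let $f\preceq g\preceq h$ and $s<s'$. We may assume $f[s']h[s]>0$. If $g[r]>0$ for some $r<s'$, then $f\preceq g$ forces $g[s']>0$. If $g[r]>0$ for some $r>s$, then $g\preceq h$ forces $g[s]>0$. Since $g\ne0$, one of these implications applies, and then so does the other. Now multiply the two defining inequalities and cancel $g[s]g[s']$.

ii) By i), the matrix $(f_c[s])$ is $TP_2$. By the Cauchy–Binet formula, so is its product with $T$.

iii) The first claim says that the ratios of consecutive coefficients of $h$ are nonincreasing on its support. For the second, apply ii) to $h\preceq zh\preceq z^2h\preceq\cdots$, taking the coefficient sequences of $f$ and $g$ as the two rows of $T$. ∎

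## §3. Main results.

**3.1.** Monotonicity on intervals of Young's lattice.

Let $I=\{x\in\mathcal Y:a\le x\le b\}$, where $a\le b$ belong to $\mathcal Y$. Its levels $I_s=\{x\in I:|x|=s\}$ are nonempty exactly for $|a|\le s\le|b|$. Put
$$Z_I(z)=\sum_{x\in I}w(x)z^{|x|},$$
and let $\mathbf P_{I,s}$ be the probability measure on $I_s$ proportional to $w$. A set $U\subseteq I$ is an *up-set* if $x\in U$ and $x\le y\in I$ imply $y\in U$.

**Theorem 3.1.** *For every real $q>0$ and every interval $I$ of $\mathcal Y$:*

*(A) $\mathbf P_{I,s}(U)\le\mathbf P_{I,s+1}(U)$ for every up-set $U\subseteq I$ and $|a|\le s<|b|$;*

*(B) the polynomial $Z_I$ is log-concave.*

The proof occupies Subsection 4.1.

**Examples.** $1^0$. For $n=k=2$ and $I=\mathcal Y$, the coefficients of $Z_I$ are $1,[2],[3],[2],1$. Without the weight they would be $1,1,2,1,1$, which is not log-concave.

$2^0$. Let $n=k=3$ and $q=2$, corresponding to the group $(\mathbf Z/8\mathbf Z)^3$. The weights on three consecutive levels are as follows.

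| $s$ | types $\nu$ | weights | total |
|---|---|---|---|
| 3 | $(3),\ (2,1),\ (1,1,1)$ | $112,\ 42,\ 1$ | 155 |
| 4 | $(3,1),\ (2,2),\ (2,1,1)$ | $168,\ 28,\ 7$ | 203 |
| 5 | $(3,2),\ (3,1,1),\ (2,2,1)$ | $168,\ 28,\ 7$ | 203 |

The up-set $\{\nu_1=3\}$, for instance, has probabilities $112/155<168/203<196/203$.

**3.2.** Lattices of submodules.

**Theorem 3.2.** *Let $M=(\mathfrak o/\pi^k)^n$. Then $\mathcal L(M)$ has the normalized matching property and log-concave rank numbers. More generally, for partitions $\kappa\subseteq\rho\subseteq(k^n)$, both statements hold for the poset of submodules of $M$ whose type $\nu$ satisfies $\kappa\subseteq\nu\subseteq\rho$.*

This is proved in Subsection 4.2.

**Corollary 3.3.** *For all $N,n\ge1$, the lattice of subgroups of $(\mathbf Z/N\mathbf Z)^n$, ranked by composition length, has the normalized matching property. It satisfies the LYM inequality, is strongly Sperner, and is a disjoint union of symmetric chains.*

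*Proof.* The lattice is the product of the subgroup lattices of the Sylow subgroups. By Theorem 3.2 and Theorem 2.2 iii), it has the normalized matching property and log-concave, hence unimodal, rank numbers. These numbers are symmetric by duality of finite abelian groups. Apply Theorem 2.2 i) and ii). ∎

**Theorem 3.4.** *Let $M$ have type $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_1>\lambda_n>0$.*

*i) The lattice $\mathcal L(M)$ does not have the normalized matching property.*

*ii) If $n$ is even, $\mathcal L(M)$ is not a disjoint union of symmetric chains.*

This is proved in Subsection 4.3.

## §4. Proofs of Theorems 3.1, 3.2 and 3.4.

We shall use the following observation several times. A nonempty subset of $\mathcal Y$ defined by upper and lower bounds on the coordinates is an interval. Indeed, it is order-convex and closed under coordinatewise minimum and maximum.

**4.1.** Proof of Theorem 3.1.

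Fix an interval $I$ with least element $a$ and greatest element $b$, and write $\mathbf P_s=\mathbf P_{I,s}$. Consider the following special case of (A):

*(A$_0$) for all $j$ and $c$, the probability $\mathbf P_s(x_j\ge c)$ is nondecreasing in $s$.*

The theorem follows from three lemmas.

**Lemma 4.1.** *If (B) holds for all proper subintervals of $I$, then (A$_0$) holds for $I$.*

**Lemma 4.2.** *If (A) holds for all proper subintervals of $I$, and (A$_0$) holds for $I$, then (A) holds for $I$.*

**Lemma 4.3.** *If (A) holds for $I$, then (B) holds for $I$.*

Indeed, (A) and (B) are trivial for a one-point interval. The three lemmas, applied in order, prove both statements by induction on the number of elements of $I$. It remains to prove the lemmas.

*Proof of Lemma 4.1.* We cut the product (1.2) at column $j$. For $1\le j\le k$ and $a_j\le c\le b_j$, define polynomials in $z$ by
$$L_{1,c}=K(n,c),\qquad L_{j,c}=\sum_{c'=a_{j-1}}^{b_{j-1}}K(c',c)\,z^{c'}L_{j-1,c'}\quad(j>1),\tag{4.1}$$
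$$R_{k,c}=K(c,0),\qquad R_{j,c}=\sum_{c'=a_{j+1}}^{b_{j+1}}K(c,c')\,z^{c'}R_{j+1,c'}\quad(j<k).\tag{4.2}$$
They are nonzero, because $K(b_{j-1},c)>0$ and $K(c,a_{j+1})>0$. By (1.2),
$$F_{j,c}:=\sum_{x\in I,\ x_j=c}w(x)z^{|x|}=[n]!\,z^cL_{j,c}R_{j,c}.\tag{4.3}$$

*Step 1. If $a_j<b_j$, then $L_{j,c}$ and $R_{j,c}$ are log-concave.*

Let $J$ be the set of $x\in I$ with $x_j=c$ and $x_l=b_l$ for all $l<j$. It contains $(b_1,\dots,b_{j-1},c,a_{j+1},\dots,a_k)$, so it is an interval. It is a proper subinterval since $a_j<b_j$. By (1.2), $Z_J$ equals $R_{j,c}$ times a positive constant and a power of $z$. Hence $R_{j,c}$ is log-concave. For $L_{j,c}$, use instead the conditions $x_j=c$ and $x_l=a_l$ for all $l>j$.

*Step 2. For $a_j\le c<b_j$ we have $R_{j,c}\preceq R_{j,c+1}$ and $L_{j,c}\preceq L_{j,c+1}$.*

We prove the first relation by descending induction on $j$. For $j=k$ both polynomials are constants, and the relation holds. Let $j<k$. If $a_{j+1}\le c'<b_{j+1}$, then the induction hypothesis, Step 1 and Lemma 2.4 iii) give
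$$z^{c'}R_{j+1,c'}\preceq z^{c'}R_{j+1,c'+1}\preceq z^{c'+1}R_{j+1,c'+1}.$$
So the polynomials $z^{c'}R_{j+1,c'}$ in (4.2) form a $\preceq$-increasing sequence. This is also true when $a_{j+1}=b_{j+1}$, since the sequence then has one term. As $K$ is $TP_2$, Lemma 2.4 ii) gives $R_{j,c}\preceq R_{j,c+1}$.

The second relation follows in the same way from (4.1), by ascending induction and with the transpose of $K$.

*Step 3. Conclusion.*

For $a_j\le c<b_j$, Steps 1 and 2 and Lemma 2.4 give $L_{j,c}\preceq zL_{j,c+1}$, and then
$$L_{j,c}R_{j,c}\preceq zL_{j,c+1}R_{j,c}\preceq zL_{j,c+1}R_{j,c+1}.$$
By (4.3), $F_{j,c}\preceq F_{j,c+1}$. By transitivity, for $c_1<c_2$,
$$F_{j,c_1}[s+1]\,F_{j,c_2}[s]\le F_{j,c_1}[s]\,F_{j,c_2}[s+1].$$
Sum over $c_1<c\le c_2$ and divide by $Z_I[s]Z_I[s+1]$. With $\gamma=\mathbf P_s(x_j\ge c)$ and $\gamma'=\mathbf P_{s+1}(x_j\ge c)$, the result is $(1-\gamma')\gamma\le(1-\gamma)\gamma'$. That is, $\gamma\le\gamma'$. ∎

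*Proof of Lemma 4.2.* We adapt the argument of [FM], with the boxes of a diagram in place of the elements of a matroid. Fix an up-set $U$ and $|a|\le s<|b|$.

Suppose first that $I_s$ is a single point $x$. Every element of $I_{s+1}$ covers an element of $I_s$, so it covers $x$. Hence either $\mathbf P_s(U)=0$ or $\mathbf P_{s+1}(U)=1$, and (A) holds.

Now suppose that $I_s$ has at least two points. Consider the events
$$E_{j,c}=\{x\in I:x_j\ge c\},\qquad 1\le j\le k,\quad 1\le c\le n.$$
Their indicators add up to $|x|$, which is constant on $I_s$. So their covariances with the indicator of $U$, under $\mathbf P_s$, add up to zero. Events of probability $0$ or $1$ have zero covariance, and at least one of the events has probability strictly between $0$ and $1$. We can therefore choose $E=E_{j,c}$ with $0<\mathbf P_s(E)<1$ and nonnegative covariance. This means that
$$\alpha:=\mathbf P_s(U\mid E)\ \ge\ \beta:=\mathbf P_s(U\mid I\setminus E).$$

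Put $\gamma=\mathbf P_s(E)$ and $\gamma'=\mathbf P_{s+1}(E)$. By (A$_0$), $\gamma'\ge\gamma>0$. Both $E$ and $I\setminus E$ are proper subintervals of $I$, and conditioning on them gives their own level measures. Property (A) for these subintervals yields
$$\mathbf P_{s+1}(U\cap E)\ge\gamma'\alpha,\qquad \mathbf P_{s+1}(U\setminus E)\ge(1-\gamma')\beta.$$
(If $I\setminus E$ does not meet $I_{s+1}$, then $\gamma'=1$ and the second inequality is trivial.) Consequently
$$\mathbf P_{s+1}(U)\ge\beta+\gamma'(\alpha-\beta)\ge\beta+\gamma(\alpha-\beta)=\mathbf P_s(U).\qquad∎$$

*Proof of Lemma 4.3.* For $x\in I$ put
$$u(x)=\sum_{j:\ x_j<b_j}u_j(x),\qquad d(x)=\sum_{j:\ x_j>a_j}d_j(x).$$
We claim that $u$ is nonincreasing and $d$ is nondecreasing on $I$. It is enough to compare $x$ with a cover $y=x+e_j\in I$, using (1.3).

In $u$, only the terms with indices $j$ and $j+1$ can change. The term with index $j$ is present at $x$. At $y$ it is either absent or equal to $u_j(y)=u_j(x)-q^{n-x_j-1}\ge0$. So it decreases by at least $q^{n-x_j-1}$. The term with index $j+1$, if present, increases by exactly $q^{n-x_j-1}$. Hence $u(y)\le u(x)$.

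In $d$, only the terms with indices $j$ and $j-1$ can change. The term with index $j$ is present at $y$. At $x$ it is either absent or equal to $d_j(x)=d_j(y)-q^{x_j}\ge0$. So it increases by at least $q^{x_j}$. The term with index $j-1$, if present, decreases by exactly $q^{x_j}$. Hence $d(y)\ge d(x)$, and the claim is proved.

Next, $u_j(x)=0$ exactly when $x+e_j\notin\mathcal Y$, and $d_j(x)=0$ exactly when $x-e_j\notin\mathcal Y$. Summing (1.4) over all covering pairs between $I_s$ and $I_{s+1}$ therefore gives
$$Z_I[s]\;\mathbf E_s(u)=Z_I[s+1]\;\mathbf E_{s+1}(d)>0,\qquad |a|\le s<|b|,$$
where $\mathbf E_s$ is expectation under $\mathbf P_s$. Thus
$$\frac{Z_I[s+1]}{Z_I[s]}=\frac{\mathbf E_s(u)}{\mathbf E_{s+1}(d)}.\tag{4.4}$$

A nondecreasing function on $I$ is a constant plus a nonnegative combination of indicators of up-sets. So by (A), the numerator on the right of (4.4) is nonincreasing in $s$, and the denominator is nondecreasing. This proves (B), and completes the proof of Theorem 3.1. ∎

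**4.2.** Proof of Theorem 3.2.

Let $I$ be the interval of $\mathcal Y$ with endpoints $\kappa'$ and $\rho'$. For $x\in I$ let $S_x$ be the set of submodules of type $x'$, so that $|S_x|=w(x)$. The rank numbers of our poset are the coefficients of $Z_I$, and they are log-concave by (B).

By the theory of elementary divisors, $GL_n(\mathfrak o)$ acts transitively on each $S_x$. If $y$ covers $x$, then a module of type $y'$ has a submodule of type $x'$. Hence the inclusion graph between $S_x$ and $S_y$ has constant positive degree on each side.

Let $\mathcal A$ be a family of submodules of length $s$ in the poset, where $|\kappa|\le s<|\rho|$. For $x\in I_s$ and $y\in I_{s+1}$ put
$$\theta(x)=\frac{|\mathcal A\cap S_x|}{|S_x|},\qquad \theta^+(y)=\frac{|\nabla\mathcal A\cap S_y|}{|S_y|}.$$
Counting edges in the inclusion graph shows that $\theta^+(y)\ge\theta(x)$ whenever $x<y$.

For $0\le\tau<1$, apply (A) to the up-set generated by $\{x\in I_s:\theta(x)>\tau\}$. This gives $\mathbf P_{s+1}(\theta^+>\tau)\ge\mathbf P_s(\theta>\tau)$. Integrating over $\tau$, we obtain
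$$\frac{|\nabla\mathcal A|}{Z_I[s+1]}=\mathbf E_{s+1}(\theta^+)\ge\mathbf E_s(\theta)=\frac{|\mathcal A|}{Z_I[s]}.\qquad∎$$

**4.3.** Proof of Theorem 3.4.

i) Put $m=\lambda_n$ and $r=\lambda'_{m+1}$, so that $1\le r<n$. Let $W_s$ be the rank numbers of $\mathcal L(M)$. We first show that
$$W_{m+1}<q^{n-1}W_m.\tag{4.5}$$

Compare $M$ with $M^*=(\mathfrak o/\pi^{m+1})^n$. For $s\le m+1$, the submodules of length $s$ in $M^*$ correspond by duality to the sublattices of colength $s$ in $\mathfrak o^n$. By Hermite normal form, there are ${n+s-1\brack n-1}_q$ of them.

By (1.1), $M$ and $M^*$ have equally many submodules of each type $\nu$ with $\nu_1\le m$. The only other type of size at most $m+1$ is the cyclic type $(m+1)$. It occurs $[r]q^{(n-1)m}$ times in $M$ and $[n]q^{(n-1)m}$ times in $M^*$. The $q$-Pascal rule now gives
$$W_{m+1}-q^{n-1}W_m={n+m-1\brack m+1}_q-([n]-[r])\,q^{(n-1)m}.$$
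Here $[n]-[r]\ge q^{n-1}$. On the other hand, $q\ge2$ implies
$${n+m-1\brack m+1}_q=\prod_{i=1}^{m+1}\frac{q^{n-2+i}-1}{q^i-1}<q^{(n-1)(m+1)}.$$
This proves (4.5).

Let $\mathcal B$ be the family of cyclic submodules of length $m+1$. Each $C\in\mathcal B$ has a unique maximal submodule, namely $\pi C$. Put $\mathcal D=\{\pi C:C\in\mathcal B\}$.

If $g$ generates $D\in\mathcal D$, the equation $\pi h=g$ has $q^n$ solutions in $M$. Each solution generates a member of $\mathcal B$ above $D$, and each such member contains $q$ solutions. Hence $|\mathcal B|=q^{n-1}|\mathcal D|$, and (4.5) gives $|\mathcal D|/W_m<|\mathcal B|/W_{m+1}$.

Let $\mathcal A$ be the complement of $\mathcal D$ in level $m$. Then $\nabla\mathcal A$ misses $\mathcal B$, so
$$\frac{|\nabla\mathcal A|}{W_{m+1}}\le1-\frac{|\mathcal B|}{W_{m+1}}<1-\frac{|\mathcal D|}{W_m}=\frac{|\mathcal A|}{W_m}.$$

ii) Write $n=2l$, and let $\sigma$ consist of the $l$ smallest parts of $\lambda$. Then $|\sigma|<|\lambda|/2$. Let $\mathcal A$ be the family of direct summands of $M$ of type $\sigma$.

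Suppose $M=H\oplus Q$ with $H\in\mathcal A$. The covers of $H$ are the $[l]$ modules $H\oplus B$, where $B\subseteq Q$ is simple. Each of them contains the graphs of the $q^l$ homomorphisms $H\to B$. These graphs are complements of $Q$, so they belong to $\mathcal A$. Counting covering pairs, we find
$$|\nabla\mathcal A|\le\frac{[l]}{q^l}\,|\mathcal A|<|\mathcal A|.$$
But in a symmetric chain decomposition, the members of $\mathcal A$ would have distinct successors in their chains, because they lie below the middle. ∎

## §5. Other interpretations of the weight, and problems.

Two further specializations of $w$ lead to statements of independent interest.

• The limit $n\to\infty$ gives the Cohen–Lenstra weight [CL].

**Corollary 5.1.** *For every prime $p$ there is a random chain $G_0\subset G_1\subset\cdots$ of abelian groups with $|G_s|=p^s$, such that for each $s$ the probability that $G_s\cong G$ is proportional to $1/|\mathrm{Aut}\,G|$.*

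*Proof.* Fix $s$ and $k\ge s+1$, and let $G$ have order $p^s$ or $p^{s+1}$. The weight of its type is the number of injective homomorphisms $G\to(\mathbf Z/p^k\mathbf Z)^n$, divided by $|\mathrm{Aut}\,G|$. The number of injections is asymptotic to $|G|^n$ as $n\to\infty$. So the inequalities (A) for $I=\mathcal Y$ pass to the required distributions on levels $s$ and $s+1$.

By the max-flow min-cut theorem, these two distributions have a coupling supported on pairs of nested types. Join the couplings into a Markov chain, and choose an embedding at each step. ∎

• At $q=1$, the weight $w(x)$ is the number of rearrangements of $x'$, padded with zeros to length $n$.

**Corollary 5.2.** *Let $\kappa\subseteq\rho$ be partitions with at most $n$ parts. Consider the vectors in $\mathbf Z_{\ge0}^n$ whose decreasing rearrangement lies between $\kappa$ and $\rho$, ordered coordinatewise. This poset has the normalized matching property and log-concave rank numbers.*

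*Proof.* Repeat Subsection 4.2 with $q=1$, with $S_x$ the set of rearrangements of $x'$, and with the symmetric group in place of $GL_n(\mathfrak o)$. ∎

For $\kappa=\emptyset$ these vectors are the vector parking functions, including the rational ones. Thus their area enumerators are log-concave. For ordinary parking functions this also follows from J. Huh's theorem on $h$-vectors of matroids [Hu].

We end with questions that the method does not settle.

**Problem 1.** Give an explicit rule for the symmetric chains of Corollary 3.3.

**Problem 2.** Does Theorem 3.4 ii) also hold for odd $n$?

**Problem 3.** Do the inclusion matrices between consecutive levels of $\mathcal L((\mathfrak o/\pi^k)^n)$ have full rank over $\mathbf Q$?
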